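\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\XX}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fk}{\mathfrak k}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

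\title[Stochastic Dirac-Klein-Gordon system]
{A short existence proof for the conservative stochastic Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Dinvay and Selberg on local existence, uniqueness, charge conservation and global existence for the one-dimensional Dirac-Klein-Gordon system with homogeneous multiplicative noise. We truncate a Riemann-Liouville time derivative of the unknown, rather than the unknown itself. The cutoff estimates in Bourgain spaces then become elementary inequalities in $L^2$, and existence, uniqueness and the absence of blow-up all follow from Volterra inequalities with the same kernel. Global existence is obtained for every admissible regularity at or above the charge class, with no additional moment condition on the data.
\end{abstract}

\maketitle
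\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem for the system
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
(-i\partial_t-i\alpha\partial_x+M\beta)\psi&=\phi\beta\psi+\beta\psi\,\fK_1\dot W,\\
(\partial_t^2-\partial_x^2+m^2)\phi&=\psi^*\beta\psi+\phi\,\fK_2\dot W,
\end{aligned}
\right.
\qquad
\alpha=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
for a spinor $\psi=(\psi_+,\psi_-)\in\C^2$ and a real field $\phi$, depending on $t\ge0$ and $x\in\R$. The masses $m,M\ge0$ are fixed, $W$ is a cylindrical Wiener process on $L^2(\R,\R)$, and $\fK_jf=\fk_j*f$ with real kernels $\fk_j\in L^2(\R)$. The noise is taken in the Stratonovich sense. The model is due to Dinvay and Selberg \cite{DS}, who derived it from a variational principle.

Like them, we work with the first order It\^o form of \eqref{DKG}. Put $D_x=-i\partial_x$, $\jap{\xi}=(1+\xi^2)^{1/2}$ and $\phi_+=\frac12(\phi+i\jap{D_x}^{-1}\partial_t\phi)$, so that $\phi=2\re\phi_+$. For $u=(\psi,\phi_+)$ the problem is
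\begin{equation}\label{Ito}
du=-i\mathbf h(D_x)u\,dt+\bigl[N(u,u)+Lu\bigr]dt+G(u)\,dW,
\qquad u(0)=u_0=(\psi_0,g_+),
\end{equation}
where $\mathbf h(\xi)=\operatorname{diag}(\xi,-\xi,\jap\xi)$ and
\begin{align*}
N(u,u')&=\Bigl(i\phi\beta\psi',\ i\jap{D_x}^{-1}\re\bigl(\overline{\psi_+}\psi_-'\bigr)\Bigr),\\
Lu&=\Bigl(-iM\beta\psi-\tfrac12\norm{\fk_1}_{L^2}^2\psi,\ \tfrac i2(1-m^2)\jap{D_x}^{-1}\phi\Bigr),\\
G(u)&=\Bigl(i\beta\psi\,\fK_1,\ \tfrac i2\jap{D_x}^{-1}\phi\,\fK_2\Bigr).
\end{align*}
Here $v\fK_j$ stands for the operator $f\mapsto v\cdot(\fk_j*f)$, and linearity is always meant over $\R$. For $m=1$ this is the system solved in \cite{DS}.

Without noise, global solutions were constructed by Chadam \cite{Ch} and, for $\psi_0\in L^2$, by Bournaveas \cite{Bo}. Iteration in Bourgain spaces $X^{s,b}$ with $b>1/2$ gives local solutions for $\psi_0\in H^s$, $s>-1/4$, see \cite{Pe,ST}; the sharp range was found in \cite{MNT}. With noise, local existence for $s>-1/4$ and global existence in part of the charge class were proved in \cite{DS}.

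The noise forces $b<1/2$, and it forces a truncation of the nonlinearity. Following de Bouard and Debussche \cite{BD07}, the unknown is multiplied in \cite{DS} by a cutoff function of its own Bourgain norm on $(0,t)$. This multiplier is a rough function of $t$, and the hardest step is to show that the truncation is Lipschitz in $X^{s,b}$. It was observed in \cite{DS} that the argument of \cite{BD07} covers only $b<1/4$, and the gap was closed by a long analysis of a modified Slobodeckij norm. In recent work on the stochastic KdV equation, Chen and Gu \cite{CG} use a Slobodeckij norm which increases with $t$. They keep the same kind of truncation, and so also need a cutoff lemma at fractional time regularity. A quite different, pathwise theory for wave equations on tori, based on rough integration, is developed in \cite{CLO}.

Our proof needs no such lemma. Let $S(t)=e^{-it\mathbf h(D_x)}$ and write $S(-t)u(t)=I^bw(t)$, where $I^b$ is the Riemann-Liouville integral. The Bourgain norm of $u$ on $(0,t)$ is equivalent to the $L^2(0,t)$ norm of $w$, and \emph{we apply the cutoff to $w$}. No product with a rough function is ever differentiated. In this norm the stochastic term is estimated directly by the It\^o isometry, and the stochastic and nonlinear terms obey Volterra bounds with the same kernel $t^{-2b}$. One contraction therefore solves the truncated equation on an interval of any length, and one Gronwall lemma gives both uniqueness and global existence. We need no gluing of time intervals, no extension of solutions past a stopping time, no regularised system, and only one null form estimate.

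The separate ingredients are known. The description of $H^b(0,T)$ as the range of $I^b$ can be found in \cite[Theorem 2.1]{GLY}; for the treatment of fractional derivatives as causal Fourier multipliers see \cite{DKPSTW}. Writing a stochastic integral as a fractional integral is the factorisation method of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ}. Truncation by a running Lebesgue norm is taken from \cite{BD99}, and exponential weights in fixed point arguments go back to Bielecki \cite{Bi}. The Hilbert-Schmidt and null form bounds are those of \cite{DS}, which builds on \cite{BD07,Pe,ST}, and we reprove them along the same lines. From \cite{DS} we also take the plan of bounding first $\phi$ and then $\psi$ in the global argument. The step that we have not seen elsewhere is to combine the fractional integral with the truncation.

Section \ref{Prelim} introduces the norm and the cutoff, and Section \ref{Main} states the results. The linear and bilinear terms are estimated in Sections \ref{Linear} and \ref{Bilinear}. Local existence, charge conservation and global existence are proved in Sections \ref{Local}, \ref{Charge} and \ref{Global}. The two lemmas of Section \ref{Prelim} are proved in Section \ref{Cutoff}.

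\section{Preliminaries}\label{Prelim}

Times range over an interval $[0,T]$. Constants $C$ may depend on $T$, the exponents, the masses and the kernels, but not on $t\in[0,T]$. The Fourier transform is unitary, and $P_n$ is the projection onto the spatial frequencies $|\xi|\le n$. We call $v$ \emph{band-limited} if $P_nv=v$ for some $n$.

\subsection{Stochastic integrals}
The filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfies the usual conditions, and $W=\sum_jB_je_j$, with independent $\{\mathcal F_t\}$-Brownian motions $B_j$ and an orthonormal basis $\{e_j\}$ of $L^2(\R,\R)$. We write $\cL_2$ for the Hilbert-Schmidt class and abbreviate ``progressively measurable'' to ``progressive''. The basic theory of the It\^o integral in Hilbert spaces (isometry, localisation, Fubini's theorem, It\^o's formula) is used as in \cite[Chapter 4]{DZ}.

\subsection{Function spaces}
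For a separable Hilbert space $E$, let $H^a(\R;E)$ be the Sobolev space of $E$-valued functions of time, and $H^a(0,t;E)$ the space of restrictions, with the infimum norm. We use two classical facts, which reduce to the scalar case by expansion in a basis. The first is the embedding $H^a(\R;E)\subset L^4(\R;E)$ for $a\ge1/4$. The second is that
\begin{equation}\label{halfline}
\text{multiplication by $\one_{(0,\infty)}$ is bounded on $H^a(\R;E)$ for $|a|<1/2$;}
\end{equation}
see \cite[Chapter 1, Section 11]{LM} for $a\ge0$, and use duality for $a<0$.

The Bourgain space $X^{a,b}_{h(\xi)}$ has the norm
\[
\norm{v}_{X^{a,b}_{h(\xi)}}=\norm{\jap\xi^a\jap{\lambda+h(\xi)}^b\,\widehat v(\lambda,\xi)}_{L^2_{\lambda,\xi}}
=\norm{e^{ith(D_x)}v(t)}_{H^b(\R;H^a)}.
\]
Complex conjugation preserves each of $X^{a,b}_{\pm\xi}$ and interchanges $X^{a,b}_{\pm\jap\xi}$. Given $s,r\in\R$ and $0<b<1/2$, set
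\[
\HH=H^s\times H^s\times H^r,\qquad
\XX=X^{s,b}_{+\xi}\times X^{s,b}_{-\xi}\times X^{r,b}_{+\jap\xi}.
\]
The group $S(t)$ is unitary on $\HH$. With the notation $\widetilde u(t)=S(-t)u(t)$, the restriction space $\XX(0,t)$ has the norm $\norm{\widetilde u}_{H^b(0,t;\HH)}$.

\subsection{A causal norm and a cutoff}
For $a>0$ let $\kappa_a(t)=\one_{t>0}\,t^{a-1}/\Gamma(a)$ and
\[
I^af(t)=\int_0^t\kappa_a(t-\sigma)f(\sigma)\,d\sigma .
\]
These operators are bounded on $L^2(0,T;E)$. The beta integral gives $\kappa_a*\kappa_{a'}=\kappa_{a+a'}$, so $I^aI^{a'}=I^{a+a'}$, and $I^1$ is ordinary integration. Note that $\kappa_{1-b}\in L^2(0,T)$, because $b<1/2$.

\begin{lemma}\label{NormLemma}
Let $0<b<1/2$ and $0<t\le T$. Then $I^b$ is an isomorphism of $L^2(0,t;E)$ onto $H^b(0,t;E)$, with bounds independent of $t$. Moreover,
\begin{equation}\label{negative}
\norm{I^bF}_{L^2(0,t;E)}\le C\norm{F}_{H^{-b}(\R;E)}\qquad\text{for }F\in L^2(\R;E).
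\end{equation}
\end{lemma}

So for $u\in\XX(0,t)$ there is a unique $\cD u\in L^2(0,t;\HH)$ with $\widetilde u=I^b\cD u$. We define
\[
\norm u_t=\norm{\cD u}_{L^2(0,t;\HH)},
\]
and have
\begin{equation}\label{equiv}
C^{-1}\norm u_t\le\norm u_{\XX(0,t)}\le C\norm u_t,\qquad
\norm u_{L^2(0,t;\HH)}\le C\norm u_t .
\end{equation}
We identify $\psi$ with $(\psi,0)$ and $\phi_+$ with $(0,\phi_+)$, so that $\norm u_t^2=\norm\psi_t^2+\norm{\phi_+}_t^2$.

Since $I^1\cD u=I^{1-b}\widetilde u$, the function $\cD u$ is a.e.\ the limit of the backward difference quotients of $I^{1-b}\widetilde u$. Hence $\cD$ is \emph{causal}: its output on $(0,t)$ depends only on its input on $(0,t)$. For the same reason $\cD u$ can be taken progressive when $u$ is. Thus $\norm u_t$ is continuous and nondecreasing in $t$, vanishes at $t=0$, and is adapted for progressive $u$. In particular, its hitting times are stopping times. If $u$ is only known to lie in $\XX(0,t)$ for $t<\rho$, we put $\norm u_\rho=\sup_{t<\rho}\norm u_t\in[0,\infty]$.

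For $R>0$ let $\theta_R(x)=\min\bigl(1,\max(0,2-x/R)\bigr)$. The truncation $\Pi_Ru$ of $u\in\XX(0,T)$ is defined by
\begin{equation}\label{Pi}
(\cD\,\Pi_Ru)(t)=\theta_R\bigl(\norm u_t\bigr)\,\cD u(t).
\end{equation}
It is causal, and it preserves progressive measurability.

\begin{lemma}\label{CutoffLemma}
For $u,v\in\XX(0,T)$ and $t\le T$,
\[
\norm{\Pi_Ru}_t\le2R,\qquad\norm{\Pi_Ru-\Pi_Rv}_t\le3\norm{u-v}_t .
\]
If $\norm u_t\le R$, then $\Pi_Ru=u$ on $(0,t)$.
\end{lemma}

\subsection{A Volterra operator}
For scalar functions on $[0,T]$ and $\gamma>0$ put
\[
V[y](t)=\int_0^t\sigma^{-2b}y(t-\sigma)\,d\sigma,\qquad
|y|_\gamma=\sup_{0\le t\le T}e^{-\gamma t}|y(t)|.
\]
Being a multiple of $I^{1-2b}$, the operator $V$ commutes with $I^1$. Computing $\int_0^\infty\sigma^{-2b}e^{-\gamma\sigma}d\sigma$, we find
\begin{equation}\label{small}
|V[y]|_\gamma\le\Gamma(1-2b)\,\gamma^{2b-1}|y|_\gamma ,
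\end{equation}
and the factor on the right tends to zero as $\gamma\to\infty$. An expression such as $V[\norm u_\bullet^2]$ means $V$ applied to the function $\sigma\mapsto\norm u_\sigma^2$.

\section{Main results}\label{Main}

Let $\cJ F(t)=\int_0^tS(t-\sigma)F(\sigma)\,d\sigma$. The mild form of \eqref{Ito} is
\begin{equation}\label{mild}
u(t)=S(t)u_0+\cB(u,u)(t)+\cA u(t),
\end{equation}
where
\[
\cB(u,u')=\cJ N(u,u'),\qquad
\cA u(t)=\cJ(Lu)(t)+S(t)\int_0^tS(-\sigma)G(u(\sigma))\,dW(\sigma).
\]
As in \cite{DS}, the term $\cB$ is extended by continuity from regular functions to the Bourgain space (see Proposition \ref{BProp}), and the stochastic integral is defined by localisation.

\begin{definition}
A \emph{solution} is a pair $(u,\tau)$, where $\tau\colon\Omega\to(0,\infty]$ is a stopping time and $u(t)\colon\{t<\tau\}\to\HH$ is $\mathcal F_t$-measurable for each $t$, such that almost surely, for all $0<t<\tau$, we have $u\in C([0,t];\HH)\cap\XX(0,t)$ and \eqref{mild} holds.
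\end{definition}

From now on we assume that
\begin{equation}\label{range}
|s|\le r\le s+1,\qquad
\max\Bigl(\frac14,\,-2s,\,\frac12-r,\,r-2s-\frac12\Bigr)<b<\frac12,
\end{equation}
and that
\begin{equation}\label{kernels}
\fk_1\in H^{|s|}(\R,\R),\qquad\fk_2\in H^{\max(0,r-1)}(\R,\R).
\end{equation}
The maximum in \eqref{range} is less than $1/2$ exactly when $s>-1/4$ and $0<r<1+2s$. So we cover every pair $(s,r)$ in \cite[Theorem 1]{DS}, with every $b<1/2$ close enough to $1/2$.

\begin{theorem}[Local existence]\label{LocalThm}
Assume \eqref{range} and \eqref{kernels}, and let $u_0\in L^2(\Omega;\HH)$ be $\mathcal F_0$-measurable. There is a solution $(u,\tau)$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, if $\tau<\infty$, then $\norm u_{\XX(0,t)}\to\infty$ as $t\nearrow\tau$.
\item[(ii)] If $(v,\tau')$ is a solution with the same data, then almost surely $u=v$ on $[0,\tau\wedge\tau')$.
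\item[(iii)] If $s\ge0$, then almost surely $\norm{\psi(t)}_{L^2}=\norm{\psi_0}_{L^2}$ for all $t<\tau$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Global existence]\label{GlobalThm}
If $s\ge0$ in Theorem \ref{LocalThm}, then $\tau=\infty$ almost surely.
\end{theorem}

This contains \cite[Theorem 2]{DS}, where $s=0$, $1/4<r<1/2$, $\max(r,1-2r)<b<1/2$, and $\psi_0\in L^p(\Omega;L^2)$ for a sufficiently large $p\ge4$.

Both theorems rest on the next two propositions.

\begin{proposition}\label{AProp}
If $u\in L^2([0,T]\times\Omega;\HH)$ is progressive, then $\cA u$ is adapted, its paths lie almost surely in $C([0,T];\HH)\cap\XX(0,T)$, and
\[
\E\norm{\cA u}_t^2\le C\,V\bigl[\E\norm u_{L^2(0,\bullet;\HH)}^2\bigr](t).
\]
\end{proposition}

\begin{proposition}\label{BProp}
The map $\cB$ extends from band-limited functions to a bounded bilinear map from $\XX(0,T)\times\XX(0,T)$ into $C([0,T];\HH)\cap\XX(0,T)$. It is causal and preserves progressive measurability. Its Dirac component $\cB_1$ and its Klein-Gordon component $\cB_2$ satisfy
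\begin{equation}\label{Bbound}
\begin{aligned}
\norm{\cB_1(u,u')}_t^2&\le C\,V\bigl[\norm{\phi_+}_\bullet^2\norm{\psi'}_\bullet^2\bigr](t),\\
\norm{\cB_2(u,u')}_t^2&\le C\,V\bigl[\norm{\psi}_\bullet^2\norm{\psi'}_\bullet^2\bigr](t).
\end{aligned}
\end{equation}
\end{proposition}

Since $\cB(u,u)-\cB(v,v)=\cB(u,u-v)+\cB(u-v,v)$, it follows that
\begin{equation}\label{Bdiff}
\norm{\cB(u,u)-\cB(v,v)}_t^2\le C\bigl(\norm u_t+\norm v_t\bigr)^2\,V\bigl[\norm{u-v}_\bullet^2\bigr](t).
\end{equation}

\section{Bounds for the linear terms}\label{Linear}

\subsection{Hilbert-Schmidt operators}
Let $a\in\R$, let $\fK$ be convolution with $\fk\in H^{|a|}$, and let $v$ be a Schwartz function. The Fourier transform of $v\fK e_j$ is $\int\widehat v(\xi-\eta)\widehat\fk(\eta)\widehat{e_j}(\eta)\,d\eta$, and $\{\widehat{e_j}\}$ is an orthonormal basis of $L^2(\R,\C)$. By Parseval's identity and the inequality $\jap\xi^a\le C\jap{\xi-\eta}^a\jap\eta^{|a|}$,
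\begin{equation}\label{HS}
\norm{v\fK}_{\cL_2(L^2,H^a)}^2=\iint\jap\xi^{2a}|\widehat v(\xi-\eta)|^2|\widehat\fk(\eta)|^2\,d\eta\,d\xi
\le C\norm v_{H^a}^2\norm\fk_{H^{|a|}}^2 .
\end{equation}
This extends to $v\in H^a$ by density, and for $a=0$ it is an equality with $C=1$. Take $a=s$ for $\fK_1$, and $a=\max(0,r-1)\in[r-1,r]$ for $\fK_2$. We conclude that $G\colon\HH\to\cL_2(L^2,\HH)$ is bounded. Clearly $L$ is bounded on $\HH$.

\subsection{The Duhamel integral}
Let $F\in L^2(0,T;\HH)$ and $q=I^b\widetilde F$. We claim that
\begin{equation}\label{Duhamel}
\sup_{t\le T}\norm{\cJ F(t)}_\HH\le C\norm q_{L^2(0,T;\HH)},\qquad
\norm{\cJ F}_t^2\le C\,V\bigl[\norm q_{L^2(0,\bullet;\HH)}^2\bigr](t).
\end{equation}
Indeed, $\widetilde{\cJ F}=I^1\widetilde F=I^{1-b}q$, which gives the first bound because $\kappa_{1-b}\in L^2(0,T)$. The same identity shows that $\cD\cJ F=I^{1-2b}q$. So $\norm{\cD\cJ F}_\HH^2\le CV[\norm q_\HH^2]$ at almost every time, by the Cauchy-Schwarz inequality. Applying $I^1$ gives the second bound.

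\subsection{Proof of Proposition \ref{AProp}}
The term $\cJ(Lu)$ is covered by \eqref{Duhamel}, since in this case $\norm q_{L^2(0,\sigma;\HH)}\le C\norm u_{L^2(0,\sigma;\HH)}$.

Next let $\Phi$ be a bounded progressive process with values in $\cL_2(L^2,\HH)$, and set
\[
w(t)=\int_0^t\kappa_{1-b}(t-\sigma)\Phi(\sigma)\,dW(\sigma).
\]
This process is adapted and continuous in mean square, so it has a progressive version. The It\^o isometry reads $\E\norm w_\HH^2=\Gamma(1-b)^{-2}V[\E\norm\Phi_{\cL_2}^2]$. Applying $I^1$ to it, and using the stochastic Fubini theorem with $\kappa_b*\kappa_{1-b}=\kappa_1$, we obtain
\[
\E\norm w_{L^2(0,t;\HH)}^2=C\,V\bigl[\E\norm\Phi_{L^2(0,\bullet;\cL_2)}^2\bigr](t),
\qquad I^bw(t)=\int_0^t\Phi\,dW .
\]
By the first identity, $\Phi\mapsto w$ extends continuously to all progressive $\Phi\in L^2([0,T]\times\Omega;\cL_2)$, and the second then persists for a.e.\ $(t,\omega)$. Take $\Phi(\sigma)=S(-\sigma)G(u(\sigma))$. The stochastic term in $\cA u$ is continuous and adapted, its image under $\cD$ is $w$, and the required bound follows from the boundedness of $G$. \qed

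\section{Bilinear bounds}\label{Bilinear}

The null structure enters only through the following lemma.

\begin{lemma}\label{Trilinear}
Let $b>1/4$ and $(h_1,h_2,h_3)=(\xi,-\xi,\pm\jap\xi)$. Assume that
\[
a_1+a_2+b\ge0,\qquad a_1+a_3\ge0,\qquad a_2+a_3\ge0,\qquad p:=a_1+a_2+a_3+b>\tfrac12 .
\]
If $v_1,v_2,v_3\in L^2(\R^2)$ and one of them is bounded, then
\[
\Bigl|\int_{\R^2}v_1v_2v_3\,dt\,dx\Bigr|\le C\prod_{j=1}^3\norm{v_j}_{X^{a_j,b}_{h_j}} .
\]
\end{lemma}

\begin{proof}
For $\nu>1/2$ and $f_j\ge0$ we have, uniformly in $c\in\R$,
\begin{equation}\label{Young}
\int_{y_1+y_2+y_3=c}\frac{f_1(y_1)f_2(y_2)f_3(y_3)}{\min_j\jap{y_j}^{\nu}}\le C\prod_j\norm{f_j}_{L^2(\R)} .
\end{equation}
To see this, bound the weight by $\sum_j\jap{y_j}^{-\nu}$, and use $\norm{\jap\cdot^{-\nu}f_j}_{L^1}\le C\norm{f_j}_{L^2}$ and $L^1*L^2*L^2\subset L^\infty$.

Put $f_j(\mu,\xi)=\jap\xi^{a_j}\jap\mu^b|\widehat{v_j}(\mu-h_j(\xi),\xi)|$. By Plancherel's theorem, the integral in the lemma is at most a constant times
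\[
\int_{\xi_1+\xi_2+\xi_3=0}\ \int_{\mu_1+\mu_2+\mu_3=\Theta}\ \prod_j\frac{f_j(\mu_j,\xi_j)}{\jap{\xi_j}^{a_j}\jap{\mu_j}^b},
\qquad\Theta=\xi_1-\xi_2\pm\jap{\xi_1+\xi_2}.
\]
The number $\Theta$ is within distance $1$ of either $2\xi_1$ or $-2\xi_2$. Hence $\max_j\jap{\mu_j}\gtrsim\min(\jap{\xi_1},\jap{\xi_2})$, and
\[
\prod_j\jap{\xi_j}^{a_j}\jap{\mu_j}^b\gtrsim Z\min_j\jap{\mu_j}^{2b},
\qquad Z=\min(\jap{\xi_1},\jap{\xi_2})^b\prod_j\jap{\xi_j}^{a_j}.
\]
The two largest of the $\jap{\xi_j}$ are comparable. If $\jap{\xi_3}$ is the smallest, then $Z\sim\jap{\xi_1}^{a_1+a_2+b}\jap{\xi_3}^{a_3}\ge\jap{\xi_3}^p$. If $\jap{\xi_1}$ is the smallest, then $Z\sim\jap{\xi_1}^{a_1+b}\jap{\xi_2}^{a_2+a_3}\ge\jap{\xi_1}^p$, and the remaining case is symmetric. Thus $Z\gtrsim\min_j\jap{\xi_j}^p$. Now apply \eqref{Young} twice, first in $\mu$ with $\nu=2b$ and then in $\xi$ with $\nu=p$.
\end{proof}

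\begin{proof}[Proof of Proposition \ref{BProp}]
Let $u,u'\in\XX$ be band-limited. They lie in $L^2(\R^2)$ and in $L^4(\R;H^a)$ for every $a$, so $N(u,u')\in L^2(\R;\HH)$. By \eqref{range}, Lemma \ref{Trilinear} applies with $(a_1,a_2,a_3)$ equal to $(-s,s,r)$, $(s,-s,r)$ or $(s,s,1-r)$. Testing against Schwartz functions and recalling the effect of conjugation, we get
\begin{equation}\label{null}
\begin{aligned}
\norm{\phi\psi_\mp'}_{X^{s,-b}_{\pm\xi}}&\le C\norm{\phi_+}_{X^{r,b}_{+\jap\xi}}\norm{\psi_\mp'}_{X^{s,b}_{\mp\xi}},\\
\norm{\re(\overline{\psi_+}\psi_-')}_{X^{r-1,-b}_{+\jap\xi}}&\le C\norm{\psi_+}_{X^{s,b}_{+\xi}}\norm{\psi_-'}_{X^{s,b}_{-\xi}}.
\end{aligned}
\end{equation}
For $F=N(u,u')$, the left hand sides are the norms of the components of $\widetilde F$ in $H^{-b}(\R;\HH)$.

Now let $u,u'\in\XX(0,T)$ be band-limited, $F=N(u,u')$, and let $q_1,q_2$ be the Dirac and Klein-Gordon components of $q=I^b\widetilde F$. Fix $\sigma\le T$. Extend each component of $u$ and $u'$ from $(0,\sigma)$ to $\R$ with at most twice its restriction norm, and apply $P_n$ with $n$ large to make the extensions band-limited. This does not change $q$ on $(0,\sigma)$. So \eqref{negative}, \eqref{null} and \eqref{equiv} give
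\[
\norm{q_1}_{L^2(0,\sigma;\HH)}\le C\norm{\phi_+}_\sigma\norm{\psi'}_\sigma,\qquad
\norm{q_2}_{L^2(0,\sigma;\HH)}\le C\norm{\psi}_\sigma\norm{\psi'}_\sigma .
\]
By \eqref{Duhamel}, all the asserted bounds hold for band-limited functions. As $P_n$ tends strongly to the identity on $\XX(0,T)$, they carry over to the continuous extension
\begin{equation}\label{limit}
\cB(u,u')=\lim_{n\to\infty}\cJ N(P_nu,P_nu')\quad\text{in }C([0,T];\HH)\cap\XX(0,T).
\end{equation}
The Bochner integrals on the right are causal, and they are continuous and adapted when $u,u'$ are progressive. The limit inherits these properties.
\end{proof}

\begin{remark}\label{Bochner}
If $s\ge0$, then $u\in L^2((0,T)\times\R)$, so the products in $N(P_nu,P_nu)$ converge in $L^1((0,T)\times\R)$. Since $L^1(\R)\subset H^a$ for $a<-1/2$, the term $\cB(u,u)$ is then the ordinary Bochner integral $\cJ N(u,u)$ in $H^{-1}$.
\end{remark}

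\section{Local existence and uniqueness}\label{Local}

\subsection{A Gronwall lemma}

\begin{lemma}\label{Gronwall}
Let $0\le\rho\le T$ be a stopping time. Let $z$ be a continuous adapted process on $[0,\rho)$, with paths in $\XX(0,t)$ for $t<\rho$, and with $\E\norm z_\rho^2<\infty$. Suppose that for a constant $K\ge0$ and a random variable $A\ge0$ we have, almost surely,
\begin{equation}\label{hyp}
\norm{z-\cA z}_t^2\le A+K\,V\bigl[\norm z_\bullet^2\bigr](t)\qquad\text{for }t<\rho .
\end{equation}
Then $\E\norm z_\rho^2\le C_K\E A$, where $C_K$ is independent of $z$ and $\rho$.
\end{lemma}

\begin{proof}
The function $y(t)=\E\norm z_{t\wedge\rho}^2$ is bounded. On $[0,\rho)$ we have $\cA z=\cA(\one_{[0,\rho)}z)$, so Proposition \ref{AProp} and \eqref{equiv} give
\[
\E\norm{\cA z}_{t\wedge\rho}^2\le\E\norm{\cA(\one_{[0,\rho)}z)}_t^2\le CV[y](t).
\]
Both sides of \eqref{hyp} increase with $t$, so \eqref{hyp} holds at $t=\rho$ as well. We use it at time $t\wedge\rho$. Since $(t\wedge\rho)-\sigma\le(t-\sigma)\wedge\rho$ for $\sigma\ge0$, this yields $\E\norm{z-\cA z}_{t\wedge\rho}^2\le\E A+KV[y](t)$. Therefore
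\[
y\le2\E A+2(C+K)V[y].
\]
By \eqref{small}, $|y|_\gamma\le2\E A+\frac12|y|_\gamma$ for some $\gamma$ depending on $K$. Hence $y(T)\le4e^{\gamma T}\E A$.
\end{proof}

\subsection{Uniqueness}
Let $(u,\tau)$ and $(v,\tau')$ be any two solutions with the same data. For $R\in\N$ set
\[
\rho=R\wedge\tau\wedge\tau'\wedge\inf\{t:\norm u_{t\wedge\tau}+\norm v_{t\wedge\tau'}\ge R\}.
\]
The difference $z=u-v$ satisfies $\norm z_\rho\le R$ and $z-\cA z=\cB(u,u)-\cB(v,v)$. By \eqref{Bdiff}, Lemma \ref{Gronwall} applies with $T=R$, $K=CR^2$ and $A=0$. So $u=v$ on $[0,\rho)$ almost surely. As $R\to\infty$ we have $\rho\nearrow\tau\wedge\tau'$, which proves part (ii) of Theorem \ref{LocalThm}.

\subsection{Existence}
Fix $R\in\N$ and take $T=R$. Consider the progressive processes $u$ with paths in $\XX(0,T)$ and $\E\norm u_T^2<\infty$, identified when equal a.e. They form a Banach space, since $\cD$ maps them isometrically onto the progressive elements of $L^2([0,T]\times\Omega;\HH)$. For each $\gamma$, the square root of $\bigl|\E\norm u_\bullet^2\bigr|_\gamma$ is an equivalent norm. Define
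\[
\mathfrak T(u)=S(\cdot)u_0+\cB(\Pi_Ru,\Pi_Ru)+\cA u .
\]
We have $\cD(S(\cdot)u_0)=\kappa_{1-b}\,u_0$, and so
\begin{equation}\label{free}
\norm{S(\cdot)u_0}_T\le C\norm{u_0}_\HH .
\end{equation}
By Lemma \ref{CutoffLemma}, Propositions \ref{AProp} and \ref{BProp}, and \eqref{Bdiff}, $\mathfrak T$ maps the space into itself, and
\[
\E\norm{\mathfrak T(u)-\mathfrak T(v)}_t^2\le C(1+R^2)\,V\bigl[\E\norm{u-v}_\bullet^2\bigr](t).
\]
By \eqref{small}, $\mathfrak T$ is a contraction when $\gamma$ is large. Let $u^R$ be its fixed point, represented by the continuous adapted process $\mathfrak T(u^R)$, and put
\[
\tau_R=R\wedge\inf\{t\le R:\norm{u^R}_t\ge R\}>0 .
\]
We have $\Pi_Ru^R=u^R$ on $(0,\tau_R)$. As $\cB$ is causal, $(u^R,\tau_R)$ is a solution.

By uniqueness, $u^R=u^{R+1}$ up to the time $\rho=\tau_R\wedge\tau_{R+1}$. Since $\rho\le R$ and $\norm{u^{R+1}}_\rho=\norm{u^R}_\rho\le R$, we cannot have $\rho=\tau_{R+1}$. Thus $\tau_R<\tau_{R+1}$ almost surely. Setting $\tau=\sup_R\tau_R$ and $u=u^R$ on $[0,\tau_R)$, we obtain a solution $(u,\tau)$. If $\tau<\infty$, then $\norm u_{\tau_R}=R$ for every $R>\tau$, so
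\begin{equation}\label{blowup}
\tau<\infty\implies\norm u_\tau=\infty .
\end{equation}
In view of \eqref{equiv}, this is part (i) of Theorem \ref{LocalThm}.

\section{Charge conservation}\label{Charge}

We prove part (iii) of Theorem \ref{LocalThm}. Let $s\ge0$, fix $R$, and work on $[0,\tau_R]$, where $\psi$ and $\phi$ are continuous in $L^2$. Write $(f,g)=\int g^*f\,dx$. All cancellations below come from the fact that $\zeta^*\beta\zeta$ is real for $\zeta\in\C^2$.

The projection $P_n$ maps $L^1$ into $L^2$. So by Remark \ref{Bochner}, $S(-t)P_n\psi(t)$ is an $L^2$-valued It\^o process. In It\^o's formula for its squared norm the mass term vanishes, and we get
\begin{multline}\label{ItoFormula}
\norm{P_n\psi(t)}_{L^2}^2-\norm{P_n\psi_0}_{L^2}^2\\
=\int_0^tg_n\,d\sigma
+\int_0^t\Bigl(\norm{P_n(\beta\psi\,\fK_1)}_{\cL_2}^2-\norm{\fk_1}_{L^2}^2\norm{P_n\psi}_{L^2}^2\Bigr)d\sigma+\mathcal M_n(t).
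\end{multline}
Here, because $\phi$ and $\fK_1e_j$ are real,
\begin{align*}
g_n&=2\re(i\phi\beta\psi,P_n\psi)=2\re\bigl(i\phi\beta(1-P_n)\psi,P_n\psi\bigr),\\
\mathcal M_n(t)&=2\sum_j\int_0^t\re\bigl(i(\fK_1e_j)\beta\psi,(P_n-1)\psi\bigr)\,dB_j .
\end{align*}

By the case $a=0$ of \eqref{HS} and dominated convergence, the second integral in \eqref{ItoFormula} tends to zero uniformly in $t$. The quadratic variation of $\mathcal M_n$ is at most
\[
4\norm{\fk_1}_{L^2}^2\int_0^{\tau_R}\norm\psi_{L^2}^2\norm{(1-P_n)\psi}_{L^2}^2\,d\sigma ,
\]
which tends to zero almost surely. Hence $\sup_{t\le\tau_R}|\mathcal M_n(t)|\to0$ in probability. The left hand side of \eqref{ItoFormula} converges uniformly by Dini's theorem. So almost surely, along a subsequence,
\[
\int_0^tg_n\,d\sigma\to Q(t):=\norm{\psi(t)}_{L^2}^2-\norm{\psi_0}_{L^2}^2\qquad\text{uniformly on }[0,\tau_R].
\]

Fix such an $\omega$, extend $u$ from $(0,\tau_R)$ to an element of $\XX$, and let $\chi\in C_c^\infty(0,\tau_R)$ be real. The function $\chi P_n\psi$ is bounded, and $\beta$ pairs $\psi_+$ with $\psi_-$. So Lemma \ref{Trilinear}, with $(a_1,a_2,a_3)=(0,0,r)$, gives
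\[
\Bigl|\int\chi g_n\,dt\Bigr|
\le C\norm{\phi_+}_{X^{r,b}_{+\jap\xi}}\sum_\pm\norm{(1-P_n)\psi_\pm}_{X^{0,b}_{\pm\xi}}\norm{\chi\psi_\mp}_{X^{0,b}_{\mp\xi}}\longrightarrow0 .
\]
Thus $Q'=0$ in the sense of distributions. As $Q$ is continuous and $Q(0)=0$, it vanishes on $[0,\tau_R]$. Letting $R\to\infty$ completes the proof of Theorem \ref{LocalThm}.

\section{Global existence}\label{Global}

Let $s\ge0$ and fix $T$. We call a component $z\in\{\psi,\phi_+\}$ \emph{controlled} if $\norm z_{\tau\wedge T}<\infty$ almost surely. By \eqref{blowup}, and since $T$ is arbitrary, Theorem \ref{GlobalThm} follows once both components are controlled.

The operator $\cA$ does not couple $\psi$ with $\phi_+$. Hence $z-\cA z=S(\cdot)z(0)+f$, where $f$ is the corresponding component of $\cB(u,u)$. We claim that $z$ is controlled whenever
\begin{equation}\label{criterion}
\norm f_t^2\le Y(t)\Bigl(1+V\bigl[\norm z_\bullet^2\bigr](t)\Bigr)\qquad\text{for }t<\tau\wedge T,
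\end{equation}
where $Y$ is continuous and adapted on $[0,\tau)$, and $Y^*:=\sup_{t<\tau\wedge T}Y(t)<\infty$ almost surely. Indeed, apply Lemma \ref{Gronwall} and \eqref{free} with $\rho=\tau_R\wedge T\wedge\inf\{t:Y(t\wedge\tau_R)\ge K\}$. On the event $\{Y^*<K\}$ we have $\rho=\tau_R\wedge T$, so
\[
\E\bigl(\one_{\{Y^*<K\}}\norm z_{\tau_R\wedge T}^2\bigr)\le C_K\bigl(1+\E\norm{u_0}_\HH^2\bigr),
\]
with $C_K$ independent of $R$. Letting $R\to\infty$ and then $K\to\infty$ proves the claim. It has two consequences.

\begin{enumerate}
\item[(a)] \emph{If $r<1/2$, then $\phi_+$ is controlled.} In this case $L^1\subset H^{r-1}$, so charge conservation gives $\norm{\overline{\psi_+}\psi_-}_{H^{r-1}}\le C\norm{\psi_0}_{L^2}^2$. By Remark \ref{Bochner} and \eqref{Duhamel}, the bound \eqref{criterion} holds with $Y=C\norm{\psi_0}_{L^2}^4$.
\item[(b)] \emph{If one component is controlled, so is the other.} By \eqref{Bbound}, the bound \eqref{criterion} holds for $z=\psi$ with $Y(t)=C\norm{\phi_+}_t^2$, and for $z=\phi_+$ with $Y(t)=C\norm\psi_t^4$.
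\end{enumerate}

This proves Theorem \ref{GlobalThm} for $r<1/2$, which already includes the global result of \cite{DS}.

For the general case, keep $b$ fixed and call a pair $(s',r')$ \emph{admissible} if it satisfies \eqref{range}, $0\le s'\le s$ and $r'\le r$. Then \eqref{kernels} holds for $(s',r')$, and $(u,\tau)$ is a solution at this regularity too, by \eqref{limit}. So (a) and (b) are valid, with the same $\tau_R$, for the norms built on any admissible pair.

By (a) for the pair $(0,r')$ with $r'=\min(r,1/4)$, the field $\phi_+$ is controlled in $H^{r'}$. As long as $r'<s$, the pairs $(r',r')$ and $(r',r'')$ with $r''=\min(r,r'+1/2)$ are admissible, and two applications of (b) allow us to replace $r'$ by $r''$. After finitely many steps we have $s\le r'\le r$. Now (b) for the admissible pair $(s,r')$ shows that $\psi$ is controlled in $H^s$, and (b) for $(s,r)$ shows that $\phi_+$ is controlled in $H^r$. Theorem \ref{GlobalThm} is proved.

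\section{Norm equivalence and cutoff estimates}\label{Cutoff}

\begin{proof}[Proof of Lemma \ref{NormLemma}]
Let $\Lambda$ be convolution on $\R$ with $e^{-\sigma}\kappa_b(\sigma)$. This is the Fourier multiplier $(1+i\lambda)^{-b}$, hence an isometry of $H^a(\R;E)$ onto $H^{a+b}(\R;E)$ for each $a$. Its inverse is convolution with $e^{-\sigma}\kappa_{1-b}(\sigma)$ followed by $1+\partial_\sigma$, and so preserves support in $[0,\infty)$.

Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,T]$, and put $\chi_\pm(\sigma)=\one_{\sigma>0}\,e^{\pm\sigma}\chi(\sigma)$. By \eqref{halfline}, multiplication by $\chi_\pm$ is bounded on $H^a(\R;E)$ for $|a|<1/2$. From the definitions,
\[
I^bF=\chi_+\Lambda(\chi_-F)\qquad\text{on }(0,T).
\]
This gives \eqref{negative}. Applied to functions extended by zero, it also shows that $I^b$ maps $L^2(0,t;E)$ into $H^b(0,t;E)$, uniformly in $t$. The map is injective because $I^{1-b}I^b=I^1$.

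Conversely, let $U\in H^b(\R;E)$. Then $g=\Lambda^{-1}(\chi_-U)$ lies in $L^2(\R;E)$ and is supported in $[0,\infty)$. For $w=\chi_+g$ we have $\chi_-w=g$ on $(-\infty,T)$, and therefore $I^bw=\chi_+\Lambda g=U$ on $(0,T)$. Since $\norm w_{L^2(\R;E)}\le C\norm U_{H^b(\R;E)}$, taking the infimum over all extensions $U$ of a given element of $H^b(0,t;E)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{CutoffLemma}]
Write $\theta_u(\sigma)=\theta_R(\norm u_\sigma)$ and $t_u=\max\{\sigma\le t:\norm u_\sigma\le2R\}$. We have $0\le\theta_u\le1$, and $\theta_u=0$ on $(t_u,t]$. So $\norm{\Pi_Ru}_t\le\norm u_{t_u}\le2R$.

For the difference we may assume $t_v\le t_u$, and we write
\[
\cD(\Pi_Ru-\Pi_Rv)=(\theta_u-\theta_v)\,\cD u+\theta_v\,\cD(u-v).
\]
The factor $\theta_u-\theta_v$ vanishes on $(t_u,t]$ and is bounded by $R^{-1}\norm{u-v}_t$ on $[0,t]$. Hence the two terms have $L^2(0,t;\HH)$ norms at most $2\norm{u-v}_t$ and $\norm{u-v}_t$. Finally, if $\norm u_t\le R$, then $\theta_u=1$ on $[0,t]$, so $\Pi_Ru=u$ there.
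\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi}
\textsc{Bielecki, A.}
Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
\emph{Bull. Acad. Polon. Sci. Cl. III 4} (1956), 261--264.

\bibitem{Bo}
\textsc{Bournaveas, N.}
A new proof of global existence for the Dirac Klein-Gordon equations in one space dimension.
\emph{J. Funct. Anal. 173} (2000), 203--213.

\bibitem{Ch}
\textsc{Chadam, J. M.}
Global solutions of the Cauchy problem for the (classical) coupled Maxwell-Dirac equations in one space dimension.
\emph{J. Funct. Anal. 13} (1973), 173--184.

\bibitem{CLO}
\textsc{Chapouto, A., Li, J., and Oh, T.}
Fourier restriction norm method adapted to controlled paths: stochastic wave equations.
arXiv:2607.07618.

\bibitem{CG}
\textsc{Chen, J., and Gu, F.}
The well-posedness of stochastic Korteweg-de Vries equations revisited.
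arXiv:2606.31155.

\bibitem{DKZ}
\textsc{Da Prato, G., Kwapie\'n, S., and Zabczyk, J.}
Regularity of solutions of linear stochastic equations in Hilbert spaces.
\emph{Stochastics 23} (1987), 1--23.

\bibitem{DZ}
\textsc{Da Prato, G., and Zabczyk, J.}
\emph{Stochastic Equations in Infinite Dimensions}, 2nd ed.
Cambridge University Press, 2014.

\bibitem{BD99}
\textsc{de Bouard, A., and Debussche, A.}
A stochastic nonlinear Schr\"odinger equation with multiplicative noise.
\emph{Comm. Math. Phys. 205} (1999), 161--181.

\bibitem{BD07}
\textsc{de Bouard, A., and Debussche, A.}
The Korteweg-de Vries equation with multiplicative homogeneous noise.
In \emph{Stochastic Differential Equations: Theory and Applications}. World Scientific, 2007, pp.~113--133.

\bibitem{DKPSTW}
\textsc{Diethelm, K., Kitzing, K., Picard, R., Siegmund, S., Trostorff, S., and Waurick, M.}
A Hilbert space approach to fractional differential equations.
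arXiv:1909.07662.

\bibitem{DS}
\textsc{Dinvay, E., and Selberg, S.}
A conservative stochastic Dirac-Klein-Gordon system.
\emph{J. Funct. Anal. 287}, 8 (2024). arXiv:2305.00903.

\bibitem{GLY}
\textsc{Gorenflo, R., Luchko, Y., and Yamamoto, M.}
Operator theoretic approach to the Caputo derivative and the fractional diffusion equations.
arXiv:1411.7289.

\bibitem{LM}
\textsc{Lions, J.-L., and Magenes, E.}
\emph{Non-Homogeneous Boundary Value Problems and Applications, Vol. I}.
Springer, 1972.

\bibitem{MNT}
\textsc{Machihara, S., Nakanishi, K., and Tsugawa, K.}
Well-posedness for nonlinear Dirac equations in one dimension.
\emph{Kyoto J. Math. 50} (2010), 403--451.

\bibitem{Pe}
\textsc{Pecher, H.}
Low regularity well-posedness for the one-dimensional Dirac-Klein-Gordon system.
\emph{Electron. J. Differential Equations} (2006), No. 150.

\bibitem{ST}
\textsc{Selberg, S., and Tesfahun, A.}
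Low regularity well-posedness of the Dirac-Klein-Gordon equations in one space dimension.
\emph{Commun. Contemp. Math. 10} (2008), 181--194.

\end{thebibliography}

\end{document}
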